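\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sone}{\mathbb{S}^{1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\capacity}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Log-singular weldings in every dimension: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
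We give a short proof of a theorem of Rodriguez: every log-singular circle homeomorphism is the conformal welding of a curve of positive area, and of a curve of Hausdorff dimension $s$ for each $s\in[1,2]$. One iteration covers all the cases, and we do not assume Bishop's theorem that such homeomorphisms are weldings. The main point is that the quasiconformal maps in the construction need not have small dilatation, as long as the dilatation is supported on a set of small area.
\end{abstract}

\maketitle

\section{Introduction}

A Jordan curve $\Gamma\subset\C$ divides the Riemann sphere $\C_\infty$ into a bounded domain $\Omega$ and an unbounded domain $\Omega^*$. Conformal maps $f\colon\D\to\Omega$ and $g\colon\D^*\to\Omega^*$ extend to homeomorphisms of the closures, and the orientation-preserving circle homeomorphism $h=g^{-1}\circ f$ is called a \textit{conformal welding} of $\Gamma$. An orientation-preserving homeomorphism $h\colon\Sone\to\Sone$ is \textit{log-singular} if, for some Borel set $X\subset\Sone$, both $X$ and $h(\Sone\setminus X)$ have zero logarithmic capacity. The purpose of this paper is to give a simple proof of the following result.

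\begin{theorem}[Rodriguez, {\cite[Theorem 1.1]{Rodriguez}}]\label{theorem:main}
Every log-singular circle homeomorphism is the conformal welding of a Jordan curve of positive area and, for each $s\in[1,2]$, of a Jordan curve of Hausdorff dimension $s$.
\end{theorem}

The subject goes back to Bishop. Let $\mathrm{CH}(\Gamma)$ be the set of homeomorphisms of $\C_\infty$ that are conformal off $\Gamma$. In \cite{Bishop94} Bishop constructed \textit{flexible} curves, including examples of dimension $1$. These are the curves whose images under $\mathrm{CH}(\Gamma)$ approximate every Jordan curve in the Hausdorff metric, even when the image of one point on each side is prescribed. He later proved that the weldings of flexible curves are exactly the log-singular homeomorphisms \cite[Theorem 3]{Bishop07}. Younsi \cite[Section 2]{Younsi} observed that the construction in \cite{Bishop07} can be made to give a curve of zero area.

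If two curves have the same welding, with conformal maps $f,g$ and $\tilde f,\tilde g$, then $\tilde f\circ f^{-1}$ and $\tilde g\circ g^{-1}$ fit together into a homeomorphism of $\C_\infty$. So by Bishop's characterization the curves in Theorem \ref{theorem:main} are flexible, and we also recover the following consequence.

\begin{corollary}[\cite{Rodriguez}]
If $\Gamma$ is flexible, then the curves $\varphi(\Gamma)$ with $\varphi\in\mathrm{CH}(\Gamma)$ include one of positive area and one of each Hausdorff dimension $s\in[1,2]$.
\end{corollary}

Our proof of Theorem \ref{theorem:main} uses no result from \cite{Bishop07} or \cite{Rodriguez}. It relies only on the classical facts stated in Section \ref{section:preliminaries}.

\subsection{Outline of the paper}

The overall plan is Bishop's \cite[Theorem 25]{Bishop07}. We begin with maps $f,g$ onto domains separated by an annulus, and we repeatedly reduce the gap between $f(x)$ and $g(h(x))$ by pushing out each domain along a set of small capacity. In \cite{Bishop07, Rodriguez} each push is made almost conformal. To achieve this while controlling the size of the curve, Rodriguez develops a theory of \textit{admissible shapes}. He then gives separate constructions for positive area, for $s=1$ and for $1<s<2$, the last of which uses Astala's theorem on dimension distortion.

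We push out along \textit{thin} fingers, given by an explicit formula in \textbf{Section \ref{section:phi}}. We carry them into the annulus by a fixed diffeomorphism, whose dilatation may be large. The fingers have small area, so the quasiconformal map that restores conformality is still close to the identity. This principle is familiar from quasiconformal surgery, see for instance \cite{Bishop14}. Conformality is restored after every step, as in \cite[Section 8]{Rodriguez}, so no dilatation accumulates and no dimension distortion has to be estimated.

In \textbf{Section \ref{section:ladders}} we introduce \textit{ladders}, which are annuli foliated by \textit{rungs} joining $f(x)$ to $g(h(x))$. Two independent operations are then applied to them. In \textbf{Section \ref{section:shortening}} we make the rungs short while losing almost none of the annulus. This is the only step that needs $h$ to be log-singular. In \textbf{Section \ref{section:thinning}} we discard most of the annulus and keep a comb, which is large in dimension $s$ and small in a given higher dimension. In \textbf{Section \ref{section:proof}} we alternate the two operations and pass to the limit, in the manner of Bing's shrinking arguments \cite{Bing}.

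\subsection*{Notation}

We write $\D(z,r)$ for an open disk, $\D=\D(0,1)$, $\D^*=\C_\infty\setminus\overline\D$, and $m$ for area. The closed $\eta$-neighborhood of a compact set $X$ is $[X]_\eta$. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$.

The pair $(\theta,t)$ stands for the point $e^{t+i\theta}$, and
$$\A=\{(\theta,t)\colon 0\le t\le 1\}=\{1\le|z|\le e\}.$$
Functions on $\Sone$ and subsets of $\Sone$ are regarded as $2\pi$-periodic objects on $\R$. Circle homeomorphisms preserve orientation, and we represent them by increasing lifts to $\R$. From now on $h$ is a fixed log-singular homeomorphism, with a fixed lift.

\section{Preliminaries}\label{section:preliminaries}

This section lists the classical results that we need, with two easy consequences.

\subsection{Logarithmic capacity}

We use two facts, see \cite[Chapter III]{GM} and \cite[Chapter 9]{Pommerenke}. First, a Borel set of zero capacity lies in open sets of arbitrarily small capacity. Second, let $E\subset\Sone$ be a nonempty finite union of closed arcs (arcs are always nondegenerate), and let $L=\log(1/\capacity E)\ge0$. Then $E$ carries a probability measure $\nu$, its equilibrium measure, whose potential
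$$U(z)=\int\log\frac{1}{|z-\zeta|}\,d\nu(\zeta)$$
is continuous on $\C$, is at most $L$ everywhere, and equals $L$ on $E$.

The next lemma is part of \cite[Lemma 11]{Bishop07}.

\begin{lemma}\label{lemma:cover}
For $0<\delta<1$ there are nonempty finite unions of closed arcs $E,E^*\subset\Sone$, of capacity less than $\delta$, so that every $\theta$ satisfies $\theta\in E$ or $h(\theta)\in E^*$.
\end{lemma}

\begin{proof}
Let $X$ be as in the definition of log-singularity. Take open sets $O\supset X$ and $O^*\supset h(\Sone\setminus X)$ of capacity less than $\delta$. Since $O$ and $h^{-1}(O^*)$ cover $\Sone$, we can cut $\Sone$ into finitely many closed arcs, each lying in one of these two sets. Let $E$ be the union of the arcs that lie in $O$, and let $E^*$ be the image under $h$ of the union of the others. Neither set is empty, because $\capacity\Sone=1$.
\end{proof}

\subsection{Hausdorff content and dimension}

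The content $\HH^s_\infty(X)$ is the infimum of $\sum r_j^s$ over all countable covers of $X$ by open disks of radii $r_j$. The Hausdorff dimension is $\dim X=\inf\{s\colon\HH^s_\infty(X)=0\}$. A compact set has positive area if and only if $\HH^2_\infty(X)>0$.

\subsection{Conformal mappings}

By the argument principle, a function that is continuous on $\overline\D$, holomorphic on $\D$ and injective on $\Sone$ maps $\D$ conformally onto the inside of the image of $\Sone$. We also need a consequence of Carath\'eodory's kernel theorem.

\begin{lemma}\label{lemma:kernel}
Let $f$ map $\D$ conformally onto a Jordan domain $\Omega$. Let $\Omega_N\supset\Omega$ be uniformly bounded Jordan domains, and suppose that each point of $\partial\Omega$ is the limit of a sequence $w_N\in\partial\Omega_N$. Then there are conformal maps $f_N$ of $\D$ onto $\Omega_N$, with $f_N(0)=f(0)$, so that $f_N\to f$ in $L^2(\Sone)$.
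\end{lemma}

\begin{proof}
Normalize by $f_N'(0)/f'(0)>0$. The kernel theorem \cite[Theorem 1.8]{Pommerenke} gives $f_N\to f$ locally uniformly, so each Taylor coefficient $c_{N,j}$ of $f_N$ converges to that of $f$. Since $\pi\sum_j j|c_{N,j}|^2=m(\Omega_N)$ is bounded, the tails $\sum_{j>J}|c_{N,j}|^2$ are $O(1/J)$ uniformly in $N$. Hence the coefficients converge in $\ell^2$.
\end{proof}

\subsection{Quasiconformal mappings}

We use the measurable Riemann mapping theorem with its standard estimates.

\begin{theorem}[{\cite[Chapter V, Sections A and B]{Ahlfors}}]\label{theorem:MRMT}
For each $\kappa<1$ there are $p>2$ and $C<\infty$ with the following property. If $\mu$ is measurable, compactly supported and $|\mu|\le\kappa$, then there is a quasiconformal map $H\colon\C\to\C$ with $H_{\bar z}=\mu H_z$ and
$$|H(z)-z|\le C\|\mu\|_p\,|z|^{1-2/p},\qquad \|H_z-1\|_p\le C\|\mu\|_p.$$
\end{theorem}

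In particular $H(0)=0$. Suppose that $\kappa$ is fixed and that $\mu$ vanishes off a Borel set $Y$. Then, as $m(Y)\to0$,
\begin{equation}\label{equation:small_support}
H\to\id\ \text{ locally uniformly}\qquad\text{and}\qquad m(H(Y))\to0.
\end{equation}
Indeed, $\|\mu\|_p\le m(Y)^{1/p}$, and by H\"older's inequality
$$m(H(Y))\le\int_Y|H_z|^2\,dm\le 2m(Y)+2\|H_z-1\|_p^2\,m(Y)^{1-2/p}.$$

\subsection{Smoothing homeomorphisms}

The following classical fact of surface topology is proved, for example, in \cite{Hatcher}. See Theorem B there and the remarks that follow its statement and its proof.

\begin{theorem}\label{theorem:smoothing}
A homeomorphism between compact smooth surfaces that is a diffeomorphism near the boundary is a uniform limit of diffeomorphisms that agree with it near the boundary.
\end{theorem}

\section{Construction of the fingers}\label{section:phi}

In this section we attach thin fingers to the disk along a set of small capacity. Starlike maps built from logarithmic potentials appear in \cite[Proposition 9.15]{Pommerenke} and in \cite{Bishop07, Rodriguez}. Here we use a small multiple of the equilibrium potential, which is what makes the fingers thin.

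\begin{proposition}\label{proposition:phi}
For each $\eps>0$ there is $\delta>0$ with the following property. Let $E\subset\Sone$ be a nonempty finite union of closed arcs with $\capacity E<\delta$. Then there is a conformal map $\phi$ of $\D$ onto a Jordan domain, with $\phi(0)=0$ and boundary values $\phi(e^{i\theta})=(\alpha(\theta),a(\theta))$, so that:
\begin{enumerate}[label=(\roman*)]
\item $\alpha$ is a circle homeomorphism and $|\alpha(\theta)-\theta|<\eps$.
\item $0<a\le1/3$ on $\Sone$, and $a\ge1/4$ on $E$.
\item $m(\phi(\D)\setminus\D)<\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu$, $U$ and $L$ be as in Section \ref{section:preliminaries}, and put $c=1/(3L+3\log2)$. Then $c<1/2$, and $c\to0$ as $\capacity E\to0$. For $0<r<1$ define
$$u(z)=c\int\log\frac{2}{1-rz\bar\zeta}\,d\nu(\zeta),\qquad \phi(z)=ze^{u(z)},$$
using the principal logarithm. These functions are holomorphic near $\overline\D$, and
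$$a(\theta)=\re u(e^{i\theta})=c\big(\log 2+U(re^{i\theta})\big),\qquad \alpha(\theta)=\theta+\im u(e^{i\theta}).$$
Since $-\log2<U\le L$ on $\D$ and $U=L$ on $E$, (ii) holds if $r$ is close enough to $1$. We also have $|\alpha(\theta)-\theta|\le\pi c/2$. Since $\re\frac{w}{1-w}>-\frac12$ for $|w|<1$,
$$\alpha'(\theta)-1=c\int\re\frac{re^{i\theta}\bar\zeta}{1-re^{i\theta}\bar\zeta}\,d\nu(\zeta)\ge-\frac c2.$$
Thus $\alpha'>0$, and (i) holds for small $c$. It follows that $\phi$ is injective on $\Sone$, so it maps $\D$ conformally onto
\begin{equation}\label{equation:image}
\phi(\D)=\{0\}\cup\{(\alpha(\theta),t)\colon t<a(\theta)\}.
\end{equation}

Finally, $a$ has mean $u(0)=c\log2$. The function $\alpha'-1$ has mean zero and is at least $-c/2$, so its positive part has integral at most $\pi c$. Therefore
$$m(\phi(\D)\setminus\D)=\int_0^{2\pi}\frac{e^{2a}-1}{2}\,\alpha'\,d\theta\le e\int_0^{2\pi}\Big(a+\frac{(\alpha'-1)^+}{3}\Big)\,d\theta\lesssim c,$$
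which gives (iii) for small $c$.
\end{proof}

\section{Ladders}\label{section:ladders}

In this section we define the approximate solutions of the welding problem on which we will operate.

\begin{definition}
Let $f\colon\D\to\Omega$ and $g\colon\D^*\to\Omega^*$ be conformal maps onto Jordan domains with disjoint closures, with $f(0)=0$ and $g(\infty)=\infty$. A \textit{ladder} between $f$ and $g$ is a homeomorphism $\Phi$ of $\A$ onto $A(\Phi)=\C_\infty\setminus(\Omega\cup\Omega^*)$ so that
$$\Phi(\theta,0)=f(e^{i\theta}),\qquad\Phi(\theta,1)=g(e^{ih(\theta)}).$$
Its \textit{rungs} are the arcs $\Phi[\theta]=\{\Phi(\theta,t)\colon0\le t\le1\}$. Another ladder $\Phi'$, between possibly different maps, is an \textit{$\eta$-refinement} of $\Phi$ if $\Phi'[\theta]\subset[\Phi[\theta]]_\eta$ for all $\theta$.
\end{definition}

An $\eta'$-refinement of an $\eta$-refinement is an $(\eta+\eta')$-refinement.

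We build ladders from two kinds of maps. Fix a smooth nondecreasing function $\lambda\colon\R\to[0,1]$ that equals $0$ for $t\le1/3$ and $1$ for $t\ge2/3$. For circle homeomorphisms $\alpha,\beta$, and for continuous periodic functions $0\le a<b\le1$, set
\begin{align*}
T_{\alpha,\beta}(\theta,t)&=\big((1-\lambda(t))\alpha(\theta)+\lambda(t)\beta(\theta),\ t\big),\\
V_{a,b}(\theta,t)&=\big(\theta,\ (1-t)a(\theta)+tb(\theta)\big).
\end{align*}
The map $T_{\alpha,\beta}$ is a homeomorphism of $\C$ that fixes $0$ and preserves $\A$. The map $V_{a,b}$ is a homeomorphism of $\A$ onto $\{a(\theta)\le t\le b(\theta)\}\subset\A$. We abbreviate $T=T_{\id,h}$.

Ladders are exactly the maps $\Phi=\Psi\circ T|_\A$, where $\Psi$ is a homeomorphism of $\C$ that fixes $0$ and is conformal off $\A$. The correspondence is given by $\Psi=f$ on $\overline\D$ and $\Psi(z)=g(z/e)$ for $|z|\ge e$. In particular $T|_\A$ is a ladder. We call $\Phi$ \textit{smooth} if $\Psi$ is a diffeomorphism.

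\begin{lemma}\label{lemma:smooth}
For every ladder $\Phi$ and $\eta>0$ there is a smooth ladder $\Phi'$ with $|\Phi'-\Phi|<\eta$ on $\A$ and $A(\Phi')\supset A(\Phi)$.
\end{lemma}

\begin{proof}
Write $\Phi=\Psi\circ T$, and let $S(\theta,t)=(\theta,t+\delta(2\lambda(t)-1))$ with $\delta>0$ small. The homeomorphism $\Psi\circ S$ is close to $\Psi$ on $\A$, it is conformal where $t<\delta$ or $t>1-\delta$, and it maps $\A$ onto a smooth annulus containing $A(\Phi)$. By Theorem \ref{theorem:smoothing} we can change it slightly in the interior of $\A$ to get a diffeomorphism $\Psi'$ of $\C$. Take $\Phi'=\Psi'\circ T$.
\end{proof}

\section{Shortening the rungs}\label{section:shortening}

In this section we make the rungs as short as we like while losing almost no area. We first remove a quarter of each rung, measured in the parameter $t$.

\begin{lemma}\label{lemma:quarter}
For every ladder $\Phi$ and $\eta>0$ there are a ladder $\Phi'$ and a map $V=V_{a,b}$ with $b-a\le3/4$ so that
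$$|\Phi'-\Phi\circ V|<\eta\ \text{ on }\A\qquad\text{and}\qquad m(A(\Phi)\setminus A(\Phi'))<\eta.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:smooth} we may assume that $\Phi=\Psi\circ T$ is smooth. Write $A=A(\Phi)$. The Beltrami coefficient of $\Psi^{-1}$ is continuous and vanishes off $A$, so it is bounded in modulus by some $\kappa<1$. Both $\Psi$ and $\kappa$ stay fixed during the proof.

Given $\eps>0$, take $E,E^*$ from Lemma \ref{lemma:cover} with capacities so small that Proposition \ref{proposition:phi} applies. Let $\phi,\alpha,a$ and $\phi^*,\alpha^*,a^*$ be the resulting maps, and put $b=1-a^*\circ h$. Then $a\le1/3$ and $b\ge2/3$. For each $\theta$ we have $a(\theta)\ge1/4$ or $a^*(h(\theta))\ge1/4$, so $b-a\le3/4$.

Let $\iota(z)=e/\bar z$ be the reflection $(\theta,t)\mapsto(\theta,1-t)$. The Jordan domains $W=\phi(\D)$ and $W^*=\iota(\phi^*(\D))$ have disjoint closures, and they cover $\C_\infty\setminus\A$. By Proposition \ref{proposition:phi}(iii), the set of fingers $F=(W\cup W^*)\cap\A$ has area $\lesssim\eps$. Define
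$$\Lambda=T_{\alpha,\,\alpha^*\circ h}\circ V_{a,b}.$$
Since $\lambda(t)=0$ for $t\le a(\theta)$ and $\lambda(t)=1$ for $t\ge b(\theta)$, it follows from \eqref{equation:image} that $\Lambda$ is a homeomorphism of $\A$ onto $\A\setminus F$, and that
$$\Lambda(\theta,0)=\phi(e^{i\theta}),\qquad\Lambda(\theta,1)=\iota\big(\phi^*(e^{ih(\theta)})\big).$$

Let $\mu$ be the Beltrami coefficient of $\Psi^{-1}$ on $\Psi(F)$, and zero elsewhere. Let $H$ be the map given by Theorem \ref{theorem:MRMT}. The maps $H$ and $\Psi^{-1}$ have the same Beltrami coefficient on $\Psi(W\cup W^*)$, so $H\circ\Psi$ is conformal on $W\cup W^*$. Hence
$$\Phi'=H\circ\Psi\circ\Lambda$$
is a ladder between the conformal maps $H\circ\Psi\circ\phi$ and $z\mapsto (H\circ\Psi\circ\iota\circ\phi^*)(1/\bar z)$.

Now let $\eps\to0$. Then $m(\Psi(F))\to0$, so \eqref{equation:small_support} holds with $Y=\Psi(F)$. By Proposition \ref{proposition:phi}(i), $T_{\alpha,\alpha^*\circ h}\to T$ uniformly on $\A$. Therefore $\Phi'-\Phi\circ V_{a,b}\to0$ uniformly on $\A$. Moreover,
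$$A\setminus A(\Phi')\subset\big(A\setminus H(A)\big)\cup H(\Psi(F)).$$
The area of $H(\Psi(F))$ tends to zero by \eqref{equation:small_support}. So does the area of $A\setminus H(A)$, because $m(\partial A)=0$ and, as $H\to\id$, each compact subset of the interior of $A$ eventually lies in $H(A)$.
\end{proof}

\begin{proposition}\label{proposition:short}
For every $\eta>0$, every ladder $\Phi$ has an $\eta$-refinement $\Phi'$ whose rungs have diameter less than $\eta$ and so that $m(A(\Phi)\setminus A(\Phi'))<\eta$.
\end{proposition}

\begin{proof}
Choose $n$ so that $|\Phi(\theta,t)-\Phi(\theta,t')|<\eta/3$ whenever $|t-t'|\le(3/4)^n$. Apply Lemma \ref{lemma:quarter} $n$ times in succession, with $\eta/(3n)$ in place of $\eta$, and let $V_1,\dots,V_n$ be the maps it provides. The last ladder $\Phi'$ satisfies the area bound, and
$$|\Phi'-\Phi\circ V_1\circ\dots\circ V_n|<\eta/3\quad\text{on }\A.$$
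The composition $V_1\circ\dots\circ V_n$ maps each segment $\{\theta\}\times[0,1]$ onto a subsegment of itself of $t$-length at most $(3/4)^n$. This gives the other two claims.
\end{proof}

\section{Thinning the annulus}\label{section:thinning}

In this section we make the annulus small in a given dimension $q>s$, while keeping it large in dimension $s$ in the following sense.

\begin{definition}\label{definition:thick}
Let $s\in[1,2]$. A ladder $\Phi$ is \textit{$s$-thick} if there is a measure $\sigma$, with bounded density with respect to area, so that $\sigma(A(\Phi))>1$ and $\sigma(\D(z,r))\le r^s$ for all $z\in\C$ and $r>0$.
\end{definition}

The ladder $T|_\A$ is $s$-thick, as the measure $\pi^{-1}e^{s-2}\,m|_\A$ shows. Because the density is bounded, if $\Phi$ is $s$-thick then so is every ladder $\Phi'$ for which $m(A(\Phi)\setminus A(\Phi'))$ is small enough. Thus Lemma \ref{lemma:smooth}, and Proposition \ref{proposition:short} with small $\eta$, preserve $s$-thickness.

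\begin{proposition}\label{proposition:thin}
Let $1\le s<2$, $q>s$ and $\eta>0$. Every $s$-thick ladder $\Phi$ has an $s$-thick $\eta$-refinement $\Phi'$ with $\HH^q_\infty(A(\Phi'))<\eta$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:smooth} we may assume that $\Phi=\Psi\circ T$ is a smooth ladder, between $f$ and $g$ say. Write $A=A(\Phi)$. Choose $\delta>0$ so that $|\Phi(\xi,t)-\Phi(\theta,t)|<\eta/2$ whenever $|\xi-\theta|<\delta$. Take a circle diffeomorphism $k$ so close to $h$ that $|k^{-1}\circ h-\id|<\delta$ and that the diffeomorphism $\Theta=\Psi\circ T_{\id,k}$ of $\C$ satisfies $|\Theta-\Phi|<\eta/2$ on $\A$. Then
\begin{equation}\label{equation:Theta}
|\Theta(\xi,t)-\Phi(\theta,t)|<\eta\qquad\text{if }|\xi-\theta|<\delta\text{ and }0\le t\le1.
\end{equation}
Note that $\Theta=f$ on $\overline\D$, and that $\Theta\colon\A\to A$ is bi-Lipschitz.

Fix $d$ with $s<d<\min(q,2)$. For a large integer $N$ let $\theta_j=2\pi j/N$ and $w=N^{-1/(d-1)}$, so that $Nw=w^{2-d}\to0$ as $N\to\infty$. Choose a continuous periodic function $a_N$ with values in $[0,1-w]$, which equals $0$ within distance $w$ of the points $\theta_j$, and equals $1-w$ at distance at least $2w$ from all of them. Our new annulus is the comb
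$$A_N=\Theta\big(\{a_N(\theta)\le t\le1\}\big).$$
We check that it has the required properties when $N$ is large. The constants below do not depend on $N$.

\smallskip
\textit{Step 1: $A_N$ is the annulus of an $\eta$-refinement.} The bounded component $\Omega_N$ of $\C\setminus A_N$ is a Jordan domain. It contains $f(\D)$, it lies in $\Theta(\D(0,e))$, and its boundary passes through all the points $f(e^{i\theta_j})$. Lemma \ref{lemma:kernel} gives conformal maps $f_N\colon\D\to\Omega_N$ with $f_N(0)=0$ and $f_N\to f$ in $L^2(\Sone)$. Their boundary values have the form
$$f_N(e^{i\theta})=\Theta\big(\alpha_N(\theta),\,a_N(\alpha_N(\theta))\big)$$
for circle homeomorphisms $\alpha_N$. Applying the map $\Theta^{-1}/|\Theta^{-1}|$, which is Lipschitz on $A$, we get $e^{i\alpha_N(\theta)}\to e^{i\theta}$ in $L^2$. So, given a partition of $\Sone$ into short arcs, for large $N$ each arc contains a point that $\alpha_N$ moves arbitrarily little. As $\alpha_N$ preserves the cyclic order, $\alpha_N\to\id$ uniformly for a suitable choice of lifts.

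Define
$$\Phi_N=\Theta\circ V_{a_N,1}\circ T_{\alpha_N,\,k^{-1}\circ h}.$$
This is a homeomorphism of $\A$ onto $A_N$ with $\Phi_N(\theta,0)=f_N(e^{i\theta})$ and $\Phi_N(\theta,1)=\Psi(h(\theta),1)=g(e^{ih(\theta)})$. Hence it is a ladder between $f_N$ and $g$. Each point of $\Phi_N[\theta]$ is of the form $\Theta(\xi,t)$ with $0\le t\le1$ and $\xi$ between $\alpha_N(\theta)$ and $k^{-1}(h(\theta))$. By \eqref{equation:Theta}, $\Phi_N$ is an $\eta$-refinement of $\Phi$ once $|\alpha_N-\id|<\delta$.

\smallskip
\textit{Step 2: $A_N$ has small $q$-dimensional content.} The set $\Theta^{-1}(A_N)\subset\A$ is covered by the $N$ sectors $\{|\theta-\theta_j|\le2w\}$ and the ring $\{1-w\le t\le1\}$. It can therefore be covered by $\lesssim N/w=w^{-d}$ disks of radius $w$. Hence $\HH^q_\infty(A_N)\lesssim w^{q-d}\to0$.

\smallskip
\textit{Step 3: $\Phi_N$ is $s$-thick.} Let $\sigma$ be a measure for $\Phi$ as in Definition \ref{definition:thick}, restricted to $A$. Let $P_N$ squeeze $\A$ onto the $N$ sectors $\{|\theta-\theta_j|\le w\}$ by
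$$P_N(\theta_j+\xi,t)=(\theta_j+Nw\xi/\pi,\ t),\qquad -\pi/N\le\xi<\pi/N,$$
and let $\sigma_N$ be the image of $\sigma$ under $\Theta\circ P_N\circ\Theta^{-1}$. Then $\sigma_N(A_N)=\sigma(A)>1$, and $\sigma_N$ has density $\lesssim1/(Nw)=w^{d-2}$.

Let $r\le1$. The set $\Theta^{-1}(\D(z,r)\cap A)$ has diameter $\lesssim r$. It meets $\lesssim1+Nr$ of the sectors, each in a set of area $\lesssim r\min(r,w)$. Using $\min(r,w)\le r^{d-1}w^{2-d}$ and $N\min(r,w)\le w^{2-d}$, we obtain
$$\sigma_N(\D(z,r))\lesssim w^{d-2}(1+Nr)\,r\min(r,w)\le r^d+r^2\le2r^d.$$
Since $d>s$, there is $r_0>0$, independent of $N$, so that $\sigma_N(\D(z,r))\le r^s$ for $r\le r_0$. For $r>r_0$ we use that $\Theta\circ P_N\circ\Theta^{-1}$ moves points by at most $C/N$, which gives
$$\sigma_N(\D(z,r))\le\sigma(\D(z,r+C/N))\le\Big(1+\frac{C}{Nr_0}\Big)^sr^s.$$
Thus $(1+C/(Nr_0))^{-s}\sigma_N$ satisfies Definition \ref{definition:thick} for large $N$, and we can take $\Phi'=\Phi_N$.
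\end{proof}

\section{Curves of positive area and of dimension $s$}\label{section:proof}

In this section we prove Theorem \ref{theorem:main} in the following form. The case $s=2$ gives the curve of positive area.

\begin{theorem}
For each $s\in[1,2]$ there is a Jordan curve $\Gamma$ with conformal welding $h$ so that $\dim\Gamma=s$ and $\HH^s_\infty(\Gamma)\ge1$.
\end{theorem}

\begin{proof}
Start with $\Phi_0=T|_\A$ and $\eta_0=1$. We construct $s$-thick ladders $\Phi_n$ and numbers $\eta_n>0$ so that, for $n\ge1$, the compact sets $C_n(\theta)=[\Phi_n[\theta]]_{\eta_n}$ satisfy:
\begin{enumerate}[label=(\alph*)]
\item $C_n(\theta)\subset C_{n-1}(\theta)$ and $\diam C_n(\theta)<1/n$.
\item $C_n(\theta)\cap C_n(\theta')=\emptyset$ if $|e^{i\theta}-e^{i\theta'}|\ge1/n$.
\item $\HH^{s+1/n}_\infty\big(\bigcup_\theta C_n(\theta)\big)<1/n$, if $s<2$.
\end{enumerate}
Given $\Phi_{n-1}$ and $\eta_{n-1}$, apply Proposition \ref{proposition:short} and then, if $s<2$, Proposition \ref{proposition:thin}, both with small $\eta$. We get an $s$-thick $(\eta_{n-1}/2)$-refinement $\Phi_n$ of $\Phi_{n-1}$ whose rungs have diameter less than $1/(2n)$, and with $\HH^{s+1/n}_\infty(A(\Phi_n))<1/n$ if $s<2$. Now (a), (b) and (c) hold if $\eta_n$ is small enough. For (b) this is because $\Phi_n$ is a homeomorphism of a compact set. For (c) it is because an open cover of $A(\Phi_n)$ also covers a neighborhood of it.

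\smallskip
\textit{The curve.} Let $\Phi_n$ be a ladder between $f_n$ and $g_n$. By (a), the sets $C_n(\theta)$ decrease to a point $\gamma(\theta)$, and both $f_n(e^{i\theta})$ and $g_n(e^{ih(\theta)})$ converge to $\gamma(\theta)$ uniformly in $\theta$. So $\gamma$ is continuous, and by (b) it is injective on $\Sone$. Its image $\Gamma$ is a Jordan curve.

\smallskip
\textit{The welding.} By the maximum principle, $f_n$ converges uniformly on $\overline\D$. The limit $f$ satisfies $f(e^{i\theta})=\gamma(\theta)$, so it maps $\D$ conformally onto the inside of $\Gamma$. In particular $0=f(0)\notin\Gamma$. The functions $1/g_n$ are holomorphic on $\D^*$ and vanish at $\infty$, and they converge uniformly on $\Sone$. The same argument, applied to $1/g_n(1/z)$, shows that $g_n$ converges to a conformal map $g$ of $\D^*$ onto the outside of $\Gamma$, with $g(e^{ih(\theta)})=\gamma(\theta)$. Therefore $h=g^{-1}\circ f$ on $\Sone$.

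\smallskip
\textit{The dimension.} Suppose that open disks of radii $r_j$ cover $\Gamma$. By (a) we have $A(\Phi_n)\subset[\Gamma]_{1/n}$, so the disks cover $A(\Phi_n)$ for large $n$. If $\sigma$ is a measure for such a $\Phi_n$ as in Definition \ref{definition:thick}, then $\sum r_j^s\ge\sigma(A(\Phi_n))>1$. Hence $\HH^s_\infty(\Gamma)\ge1$ and $\dim\Gamma\ge s$. This finishes the proof for $s=2$.

If $s<2$, then by (c) the curve $\Gamma$ has a cover with $\sum r_j^{s+1/n}<1/n$. All these radii are less than $1$, so $\HH^q_\infty(\Gamma)<1/n$ whenever $q\ge s+1/n$. Thus $\HH^q_\infty(\Gamma)=0$ for every $q>s$, and $\dim\Gamma=s$.
\end{proof}

\end{document}
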